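\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Geometric integrality of surfaces with nef anti-canonical divisors]
{A short proof of geometric integrality for surfaces with nef anti-canonical divisors over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang and Zhang proved that in characteristic $p\ge7$ a regular projective surface with nef anti-canonical divisor is geometrically integral over its field of constants.
We give a short proof, which compares a congruence modulo $p-1$ with the cost of resolving a pencil.
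It covers log canonical pairs and recovers their description of the exceptions for $p=5$.
We also obtain their example in characteristic $5$ from an explicit quintic.
\end{abstract}

\maketitle

\section{Introduction}
Over an imperfect field $k$ of characteristic $p$, a regular variety may become singular, or even non-reduced, after extending scalars to $\overline k$.
This is what happens to the generic fiber of an inseparable fibration.
A basic example is the surface $\sum_{i=0}^3a_ix_i^p=0$ in $\mathbb P^3$ over $\mathbb F_p(a_0,\dots,a_3)$, whose anti-canonical divisor is nef only for $p\le3$.
For normal projective varieties $V$ with $H^0(V,\mathcal O_V)=k$, several results confirm that positivity of $-K_V$ confines such behavior to small primes.
\begin{itemize}
  \item A regular curve with $\deg K_V\le0$ is smooth when $p\ge5$.
    This goes back to Tate's genus change formula \cite{Tate}; see also \cite{Sch10,Tan21}.
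  \item Regular del Pezzo surfaces are geometrically normal when $p\ge5$ \cite[Theorem~1.5]{PW}, and surfaces of del Pezzo type are geometrically integral when $p\ge7$ \cite{BT}.
  \item If $V$ is the generic fiber of a Mori fiber space and $p>2\dim V+1$, then any geometric non-reducedness of $V$ comes from the base of a rational fibration \cite{JW}.
\end{itemize}
Wang and Zhang \cite{WZ} found the exact bound for geometric integrality of surfaces with $-K$ nef.
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The main results}
The three statements below are due to Wang and Zhang \cite[Theorems~1.2--1.4]{WZ}.

\begin{theorem}[regular case]\label{thm-regular}
  Over a field $k$ of characteristic $p\ge7$, every regular projective surface $S$ such that $H^0(S,\mathcal O_S)=k$ and $-K_S$ is nef is geometrically integral.
\end{theorem}

This is a special case of a result on pairs, which also describes what can happen for $p=5$.

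\begin{theorem}[general case]\label{thm-pair}
  Let $(S,\Delta)$ be a projective log canonical surface pair over a field $k$ of characteristic $p\ge5$.
  Suppose that $H^0(S,\mathcal O_S)=k$ and that $-(K_S+\Delta)$ is nef.
  \begin{enumerate}[\rm(1)]
    \item For $p\ge7$, the surface $S$ is geometrically integral.
    \item Suppose that $p=5$ and that $S$ is not geometrically reduced.
      Then $\Delta=0$, the singularities of $S$ are canonical, and $K_S\equiv0$.
      If $\widetilde S$ is the minimal resolution of $S$, then $X=(\widetilde S\otimes_kk^{1/p})^\nu_{\rm red}$ has exactly one non-canonical point.
      This point is a rational singularity of multiplicity $3$.
      Its minimal resolution has two exceptional curves, with self-intersections $-3$ and $-2$ over $k^{1/p}$.
  \end{enumerate}
\end{theorem}

Case (2) does occur.

\begin{theorem}\label{thm-example}
  Over $k=\mathbb F_5(s_1,s_2)$ there is a geometrically non-reduced regular projective surface $S$ with $H^0(S,\mathcal O_S)=k$ and $K_S\equiv0$.
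\end{theorem}

\subsection{Applications}
Theorem~\ref{thm-pair} is used in \cite[Corollary~5.2]{WZ} to show that certain Albanese morphisms of relative dimension two are fibrations.
Theorem~\ref{thm-regular} is used in \cite{CWZ} to show that $60K_S\sim0$ for regular projective surfaces with $K_S\equiv0$.
We refer to those papers for the deductions.

\subsection{Strategy of the proof of Theorem~\ref{thm-pair}}
We may assume that $S$ is regular and geometrically non-reduced.
We begin as in \cite[\S4]{WZ}.
On $X=(S\otimes_kk^{1/p})^\nu_{\rm red}$, the formula of Ji and Waldron \cite{JW} provides a pencil, given by a rational function $t$.
The minimal resolution $Y$ of $X$ has a fibration whose generic fiber $C$ is a conic, and $t$ is constant on $C$.

At this point we return to $S$.
The function $t^p$ lies in $K(S)$; let $H$ be its polar divisor there, and put
\[
  r=\deg_CK_S+2,\qquad h=\deg_CH .
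\]
The negativity lemma and the nefness assumption give $0\le h\le r\le2$.
Now blow up the base points of $t^p$ on $S$, obtaining a regular surface $S'$.
This raises the degree of the canonical divisor on $C$ by at most $h$.
On the other hand, the base change formula for $S'$ shows that $\deg_CK_{S'}+2$ is divisible by $p-1$, as in Tate's theorem.
Hence
\begin{center}
  \emph{the interval $[r,r+h]$ contains a multiple of $p-1$.}
\end{center}
If $r=0$, then $S$ itself is fibered in conics, which is ruled out in \S\ref{sec-conic}.
Otherwise $p-1\le r+h\le4$.
So $p=5$ and $r=h=2$, and these equalities determine the singularity.

The passage to $S'$ is the new step.
It replaces the analysis of the exceptional configuration and of the reducible fibers by which \cite{WZ} bounds $p$.
The argument also needs neither the geometric normality of del Pezzo surfaces \cite{PW} nor the bound on their degree \cite{Tan24}, and it does not separate the cases $K_S\equiv0$ and $K_S\not\equiv0$.

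\begin{remark}
  No result of \cite{WZ} is assumed below, but we owe more to that paper than the set-up.
  Proposition~\ref{prop-conic} follows the outline of \cite[Proposition~3.1]{WZ} (compare also \cite{BT}), with a shorter treatment of inseparable multisections.
  The two curves in Proposition~\ref{prop-five} are found by adjunction computations like those of \cite[Lemma~4.4 and Proposition~4.9]{WZ}.
  The surface of \S\ref{sec-example} is their example, constructed in a different way; see Remark~\ref{rem-example}.
\end{remark}

\section{Preliminaries}
\subsection{Conventions}
\begin{itemize}
  \item The field $k$ has characteristic $p>0$, and $\ell:=k^{1/p}$.
    Varieties, curves and surfaces are integral.
    The normalization of the reduction of a scheme $V$ is denoted by $V_{\rm red}^\nu$.
  \item Divisors have integer coefficients unless they are called $\mathbb Q$-divisors.
    In a pair $(S,\Delta)$, the surface $S$ is normal, $\Delta$ is an effective $\mathbb Q$-divisor, and $K_S+\Delta$ is $\mathbb Q$-Cartier.
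  \item A \emph{fibration} is a morphism $f\colon V\to B$ of normal projective varieties with $f_*\mathcal O_V=\mathcal O_B$.
\end{itemize}

\subsection{Field extensions}\label{ss-fields}
A normal projective variety $V$ with $H^0(V,\mathcal O_V)=k$ is geometrically irreducible, since $k$ is algebraically closed in $K(V)$.
Geometric reducedness depends only on $K(V)/k$.
Separable algebraic extensions of $k$ preserve regularity and reducedness.
See \cite[\S2]{Tan21} for these facts.

\subsection{Intersection numbers and adjunction}
Let $A$ be a curve on a regular projective surface $V$ over $k$, and let $k_A:=H^0(A^\nu,\mathcal O_{A^\nu})$.
For a divisor $D$, the number
\[
  D\cdot_{k_A}A:=\deg_{k_A}(D|_{A^\nu})=(D\cdot_kA)/[k_A:k]
\]
is an integer.
Since the conductor of $A^\nu\to A$ is effective, adjunction gives
\begin{equation}\label{eq-adj}
  (K_V+A)\cdot_{k_A}A\ \ge\ \deg_{k_A}K_{A^\nu}\ \ge\ -2 .
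\end{equation}

\subsection{Canonical divisors and Frobenius base change}
Let $V$ be a normal projective variety with $H^0(V,\mathcal O_V)=k$, and let $W:=(V\otimes_k\ell)^\nu_{\rm red}$.
The natural morphism $\pi\colon W\to V$ is a homeomorphism, and $K(W)$ is the compositum of $\ell$ and $K(V)$.
Thus $K(W)^p\subseteq K(V)$, and consequently $H^0(W,\mathcal O_W)=\ell$.
The next result refines \cite{Tate} and \cite{PW}.

\begin{theorem}[{\cite[Theorem~1.1]{JW}}]\label{thm-JW}
  There is an effective Weil divisor $\mathfrak C$ on $W$ such that
  \[
    \pi^*K_V\sim K_W+(p-1)\mathfrak C .
  \]
  If $V$ is geometrically non-reduced, then $\dim_\ell H^0(W,\mathcal O_W(\mathfrak C))\ge2$.
\end{theorem}

In \cite{JW} the field $k$ is finitely generated over a perfect field.
For arbitrary $k$, choose a finitely generated subfield $k_0$ such that $V=V_0\otimes_{k_0}k$ and $W\to V\otimes_k\ell$ descends to a finite morphism $W_0\to V_0\otimes_{k_0}k_0^{1/p}$.
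By faithful flatness, $V_0$ and $W_0$ are normal varieties, and this morphism is surjective and generically a closed immersion.
So $W_0=(V_0\otimes_{k_0}k_0^{1/p})^\nu_{\rm red}$, and the statement for $V_0$ pulls back to the statement for $V$.

\subsection{Blowing up a pencil}
We use the classical resolution of a pencil in the following form.
Note that the polar divisor of a rational function on a regular projective surface is nef, because it moves without fixed components.

\begin{lemma}\label{lem-pencil}
  Let $u$ be a non-constant rational function on a regular projective surface $S$, with polar divisor $H$.
  There is a composite $\mu\colon S'\to S$ of blow-ups of closed points such that $u$ defines a morphism $S'\to\mathbb P^1$ and
  \[
    \mu^*K_S\le K_{S'}\le\mu^*(K_S+H).
  \]
\end{lemma}
\begin{proof}
  Suppose that $u\colon S\dashrightarrow\mathbb P^1$ is undefined at $x$.
  Write $u=u_0/u_1$ with $u_0,u_1\in\mathfrak m_x$ coprime, and let $m\ge1$ be the smaller of their orders.
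  Let $\mu_1\colon S_1\to S$ be the blow-up of $x$, with exceptional curve $E$.
  Then $K_{S_1}=\mu_1^*K_S+E$, and the polar divisor of $u$ on $S_1$ is $H_1=\mu_1^*H-mE$.
  Hence
  \[
    \mu_1^*K_S\le K_{S_1},\qquad K_{S_1}+H_1\le\mu_1^*(K_S+H),\qquad 0\le H_1^2<H^2 .
  \]
  Repeat this step. The process stops by the third inequality, and the first two give the claim.
\end{proof}

\subsection{Resolutions and contractions}
A normal projective surface $X$ has a minimal resolution $\sigma\colon Y\to X$, and $K_Y$ is $\sigma$-nef \cite[Theorem~2.25]{Kol}.
The exceptional curves have a negative definite intersection matrix \cite[Theorem~10.1]{Kol}.
This gives the \emph{negativity lemma}: a $\mathbb Q$-divisor $D$ on $Y$ is effective if $\sigma_*D$ is effective and $-D$ is $\sigma$-nef.

\begin{theorem}[{\cite[Theorem~27.1]{Lip}}]\label{thm-Lipman}
  Consider a connected, negative definite configuration of curves on a regular projective surface.
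  Let $E$ be its fundamental cycle, the smallest nonzero effective divisor supported on it that has non-positive degree on each of the curves.
  If $\chi(\mathcal O_E)>0$, then the configuration contracts to a rational singularity of multiplicity $-E^2/h^0(\mathcal O_E)$ on a normal projective surface.
  This point is regular if the multiplicity is $1$.
\end{theorem}

\subsection{Mori fiber spaces}
\begin{theorem}[{\cite{Tan18}; \cite[Proposition~2.18]{BT}}]\label{thm-MMP}
  Let $V$ be a regular projective surface with $H^0(V,\mathcal O_V)=k$.
  \begin{enumerate}[\rm(1)]
    \item If $K_V$ is not pseudo-effective, then $V$ is obtained by blowing up closed points from a regular projective surface $Z$ that carries a Mori fiber space structure $Z\to B$.
      Either $B$ is a point and $\rho(Z)=1$, or $B$ is a regular curve.
      If $V\to T$ is a fibration onto a curve with $K_V$ of negative degree on the generic fiber, then one can work over $T$ and obtain $B=T$.
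    \item If $B$ is a curve, then the fiber of $Z\to B$ over any point $b$ is an integral conic in $\mathbb P^2_{k(b)}$.
      If in addition $p\ne2$ and $k$ is separably closed, then $Z\to B$ is smooth.
  \end{enumerate}
\end{theorem}

In case (2) we have $\chi(\mathcal O_V)=\chi(\mathcal O_Z)=\chi(\mathcal O_B)$, since $H^1(\mathcal O)$ vanishes on a conic.

\section{Geometric reducedness of conic fibrations}\label{sec-conic}
In this section and the next we make the following assumption.
\begin{itemize}
  \item[$(*)$] The characteristic is $p\ge5$, the surface $S$ is regular and projective with $H^0(S,\mathcal O_S)=k$, and $\Delta$ is a $\mathbb Q$-divisor on $S$ with coefficients in $[0,1]$ such that $-(K_S+\Delta)$ is nef.
\end{itemize}

\begin{proposition}\label{prop-conic}
  Assume $(*)$.
  If there is a fibration $g\colon S\to T$ onto a curve such that $K_S$ has negative degree on the generic fiber, then $S$ is geometrically reduced.
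\end{proposition}
\begin{proof}
  We may take $k$ separably closed.
  Condition $(*)$ is preserved when we blow down and push $\Delta$ forward.
  So by Theorem~\ref{thm-MMP} we may assume that $g$ is smooth with conics as fibers.
  Suppose that $S$ is geometrically non-reduced.
  Then so is $T$, and Theorem~\ref{thm-JW} gives $\deg K_T>0$, because $-2+(p-1)>0$.

  For any horizontal curve $\Gamma\subset S$, the smooth conic bundle $S_\Gamma:=S\times_T\Gamma^\nu\to\Gamma^\nu$ has a tautological section $\Sigma$, so it is a $\mathbb P^1$-bundle.
  Its relative canonical divisor is $q^*K_{S/T}$, where $q\colon S_\Gamma\to S$ is the projection.
  The usual formulas on a $\mathbb P^1$-bundle therefore give
  \begin{equation}\label{eq-bundle}
    K_{S/T}^2=0,\qquad K_{S/T}\cdot_{k_\Gamma}\Gamma=-\Sigma\cdot_{k_\Gamma}\Sigma .
  \end{equation}
  In particular $K_S^2=-4\deg K_T<0$, so $-K_S$ is not nef.

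  Choose a curve $\Gamma$ with $K_S\cdot\Gamma>0$, and count intersection numbers over $k_\Gamma$ from now on.
  Put $a:=K_S\cdot\Gamma$, and let $c\le1$ be the coefficient of $\Gamma$ in $\Delta$.
  Then $a+c\,\Gamma^2\le(K_S+\Delta)\cdot\Gamma\le0$, so $c>0$ and $\Gamma^2<0$.
  Thus $\Gamma$ is horizontal, say of degree $e$ over $T$, and restricting $K_S+\Delta$ to the generic fiber gives $ce\le2$.
  By \eqref{eq-adj},
  \begin{equation}\label{eq-Gamma}
    -2\le\deg K_{\Gamma^\nu}\le a+\Gamma^2\le a\,(1-1/c)\le0 .
  \end{equation}
  As $\deg K_T>0$, the Riemann--Hurwitz formula shows that $\Gamma^\nu\to T$ is inseparable.
  So $e\ge5$ and $1/c\ge5/2$, and \eqref{eq-Gamma} gives $a\le4/3$.

  On the other hand, $q^*\Gamma$ is effective and $q^*\Gamma\cdot\Sigma=\Gamma^2<0$, so $\Sigma^2<0$.
  By \eqref{eq-bundle}, the number $a=g^*K_T\cdot\Gamma+(-\Sigma^2)$ is a sum of two positive integers.
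  This is a contradiction.
\end{proof}

\section{Geometric reducedness of regular surfaces}\label{sec-main}
The aim of this section is the following form of Theorem~\ref{thm-pair}.

\begin{theorem}\label{thm-main}
  Assume $(*)$, and suppose that $S$ is geometrically non-reduced.
  Then $p=5$, $\Delta=0$, $K_S\equiv0$, and $X:=(S\otimes_k\ell)^\nu_{\rm red}$ is as described in Theorem~\ref{thm-pair}\,{\rm(2)}.
\end{theorem}

We keep these hypotheses throughout the section.
Let $\pi\colon X\to S$ be the natural morphism, let $\sigma\colon Y\to X$ be the minimal resolution, and put $\phi:=\pi\circ\sigma$.
The morphism $\phi$ is composed of a generically finite surjection and a field extension.
So $\phi^*$ preserves nefness and multiplies all intersection numbers by one positive constant.

Let $\mathfrak C$ be the divisor on $X$ given by Theorem~\ref{thm-JW}, and choose a rational function
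$t\in H^0(X,\mathcal O_X(\mathfrak C))\setminus\ell$.
Then $t^p\in K(S)$. Set
\[
  M:=\text{the polar divisor of $t$ on $Y$},\qquad
  H:=\text{the polar divisor of $t^p$ on $S$}.
\]
Both are nonzero, effective and nef.

\begin{lemma}\label{lem-QR}
  There are effective divisors $Q$ and $R$ on $Y$, with $Q$ exceptional for $\sigma$, such that
  \begin{equation}\label{eq-QR}
    \phi^*H=pM+Q,\qquad
    \phi^*K_S\sim K_Y+(p-1)M+R,\qquad
    pR\ge(p-1)Q .
  \end{equation}
\end{lemma}
\begin{proof}
  Since $\operatorname{div}(t^p)+\phi^*H\ge0$, the divisor $Q:=\phi^*H-pM$ is effective.
  Since $\pi$ is a homeomorphism, $\pi^*H$ is the polar divisor of $t^p$ on $X$, so $\sigma_*Q=0$.
  By Theorem~\ref{thm-JW}, the second relation holds for a divisor $R$ with $\sigma_*R=(p-1)(\mathfrak C-\sigma_*M)\ge0$.
  Now
  \[
    pR-(p-1)Q\sim\phi^*\bigl(pK_S-(p-1)H\bigr)-pK_Y ,
  \]
  and $K_Y$ is $\sigma$-nef.
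  By the negativity lemma the left-hand side is effective, and hence so is $R$.
\end{proof}

\begin{lemma}\label{lem-fibration}
  There is a fibration $f\colon Y\to B$ onto a regular curve whose generic fiber $C$ is a conic over $K(B)$.
  It satisfies $\chi(\mathcal O_Y)=\chi(\mathcal O_B)$.
\end{lemma}
\begin{proof}
  By \eqref{eq-QR} and $(*)$, the divisor $-(K_Y+4M)$ is pseudo-effective.
  So $K_Y$ is not, and Theorem~\ref{thm-MMP} gives $Y\to Z\to B$.
  We must exclude that $B$ is a point.
  In that case, let $A$ be a curve on $Z$ along which $t$ has a pole.
  Then $A$ is ample and $-(K_Z+4A)$ is pseudo-effective.
  Hence $(K_Z+A)\cdot_{k_A}A\le-3A\cdot_{k_A}A\le-3$, contrary to \eqref{eq-adj}.
\end{proof}

For a divisor $D$ on $Y$ or on $S$, write $\deg_CD$ for the degree over $K(B)$ of its pull-back to $C$.
This is non-negative when $D$ is effective or nef.
Define the integers
\[
  r:=\deg_CR,\qquad h:=\deg_CH .
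\]
By $(*)$ and \eqref{eq-QR} we have $0\ge\deg_CK_S=-2+(p-1)\deg_CM+r$.
Hence $\deg_CM=0$ and $r\le2$.
Thus $t$ has no pole on $C$, so $t\in K(B)$ and $M$ is a sum of fibers of $f$.
Moreover, \eqref{eq-QR} gives $h=\deg_CQ\le r+\frac r{p-1}<r+1$.
In summary,
\begin{equation}\label{eq-rh}
  \deg_CK_S=r-2,\qquad 0\le h\le r\le2 .
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem-key}
  The interval $[r,r+h]$ contains a multiple of $p-1$.
\end{lemma}
\begin{proof}
  Let $\mu\colon S'\to S$ be given by Lemma~\ref{lem-pencil} for $u=t^p$, and put $X':=(S'\otimes_k\ell)^\nu_{\rm red}$.
  At each point of $X'$, one of $t^p$ and $t^{-p}$ is regular.
  By normality, so is one of $t$ and $t^{-1}$.
  Thus $t$ defines a morphism $X'\to\mathbb P^1_\ell$.
  Its generic fiber is a normal projective curve over $\ell(t)$ with function field $K(X')=K(Y)$.
  The same is true of $C$, since $K(B)$ is finite over $\ell(t)$.
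  The two curves are therefore isomorphic, and we get a diagram
  \[
    \begin{tikzcd}[row sep=small]
      C\ar[r]\ar[d] & X'\ar[r] & S'\ar[d,"\mu"]\\
      Y\ar[r,"\sigma"] & X\ar[r,"\pi"] & S\rlap{\,,}
    \end{tikzcd}
  \]
  which commutes because it does so on function fields.

  As $C$ is the generic fiber of $X'\to\mathbb P^1_\ell$, the divisor $K_{X'}$ restricts to $K_C$, which has degree $-2$ over $K(B)$.
  Every Weil divisor on $X'$ restricts to a Cartier divisor on the regular curve $C$.
  So Theorem~\ref{thm-JW}, applied to $S'$, shows that $\deg_CK_{S'}+2$ is divisible by $p-1$.
  Pulling the inequalities of Lemma~\ref{lem-pencil} back to $C$ and using \eqref{eq-rh}, we find $r\le\deg_CK_{S'}+2\le r+h$.
\end{proof}

\begin{proposition}\label{prop-bound}
  We have $p=5$ and $r=h=2$.
\end{proposition}
\begin{proof}
  If $r>0$, then Lemma~\ref{lem-key} and \eqref{eq-rh} give $4\le p-1\le r+h\le4$, and the claim follows.

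  Suppose that $r=0$, so that $\deg_CH=0$ and $\deg_CK_S=-2$.
  Since $Q$ is exceptional and $M$ is a sum of fibers,
  \[
    (\phi^*H)^2=p\,\phi^*H\cdot M=0,\qquad
    \phi^*K_S\cdot\phi^*H=p\,\phi^*K_S\cdot M<0 .
  \]
  Hence $H^2=0$ and $K_S\cdot H<0$.
  The zero and polar divisors of $t^p$ on $S$ are then disjoint, so $t^p$ defines a morphism $S\to\mathbb P^1_k$ having $H$ as a fiber.
  Its Stein factorization contradicts Proposition~\ref{prop-conic}.
\end{proof}

This already proves Theorem~\ref{thm-regular}.
It remains to examine the case of equality.

\begin{proposition}\label{prop-five}
  We have $\Delta=0$, $\phi^*K_S\sim0$ and $Q=R=2E_1+E_2$, where $E_1$ and $E_2$ are $\sigma$-exceptional curves whose intersection numbers over $\ell$ are
  \[
    E_1^2=-3,\qquad E_2^2=-2,\qquad E_1\cdot E_2=1,\qquad (K_Y+E_i)\cdot E_i=-2 .
  \]
\end{proposition}
\begin{proof}
  By \eqref{eq-QR} we have $5R\ge4Q$, so every component of $Q$ occurs in $R$.
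  Also, every $\sigma$-exceptional curve $E$ satisfies
  \begin{equation}\label{eq-exc}
    (5M+Q)\cdot E=0,\qquad (K_Y+4M+R)\cdot E=0 .
  \end{equation}

  \emph{Step 1: The curve $E_1$.}
  Since $\deg_CQ=2$, the divisor $Q$ has a horizontal component $E_1$.
  If its coefficient in $R$ were $1$, then \eqref{eq-exc} would give
  $(K_Y+E_1)\cdot E_1\le-4M\cdot E_1\le-4$ over $k_{E_1}$, contrary to \eqref{eq-adj}.
  As $\deg_CR=2$, the coefficient is $2$ and $E_1$ is a section of $f$.
  So
  \[
    Q=2E_1+Q_1,\qquad R=2E_1+R_1,
  \]
  where $Q_1$ and $R_1$ are effective and vertical, and $5R_1\ge4Q_1$.
  From now on we count over $\ell$.
  Put $n:=-E_1^2$ and $d:=M\cdot E_1\ge1$.
  For $E=E_1\cong B$, the equations \eqref{eq-exc} read
  \[
    2n=5d+Q_1\cdot E_1,\qquad n-\deg K_B=4d+R_1\cdot E_1 .
  \]
  The first gives $n\ge3$.
  Together they give $n-\deg K_B\ge\frac45\cdot2n$, that is, $\frac35n\le-\deg K_B\le2$.
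  Therefore
  \[
    n=3,\qquad \deg K_B=-2,\qquad d=1,\qquad Q_1\cdot E_1=R_1\cdot E_1=1 .
  \]

  \emph{Step 2: The curve $E_2$.}
  By the last equalities, exactly one component $E_2$ of $R_1$ meets $E_1$.
  It has coefficient $1$ in both $R_1$ and $Q_1$, and $E_1\cdot E_2=1$.
  In particular $E_2$ is $\sigma$-exceptional and $k_{E_2}=\ell$.
  Write $Q_1=E_2+Q_2$ and $R_1=E_2+R_2$.
  As $M\cdot E_2=0$, the second equation in \eqref{eq-exc} gives
  \[
    (K_Y+E_2)\cdot E_2=-2-R_2\cdot E_2 .
  \]
  By \eqref{eq-adj} we get $R_2\cdot E_2=0$, and hence $Q_2\cdot E_2=0$.
  The first equation in \eqref{eq-exc} now gives $E_2^2=-2$.

  \emph{Step 3: The remaining terms vanish.}
  Put $D:=4M+2E_1+E_2$, so that $K_Y+D\sim\phi^*K_S-R_2$.
  This class has degree zero on $C$, $E_1$ and $E_2$, so $(K_Y+D)\cdot D=0$.
  Also $h^2(K_Y+D)=h^0(-D)=0$.
  By Riemann--Roch,
  \[
    h^0(K_Y+D)\ge\chi(\mathcal O_Y)=\chi(\mathcal O_B)=1 .
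  \]
  Choose an effective divisor $L\sim K_Y+D$.
  Then $L+R_2+\phi^*\Delta\equiv\phi^*(K_S+\Delta)$ is effective and anti-nef, hence zero.
  So $\Delta=0$, $R_2=Q_2=0$ and $\phi^*K_S\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Propositions~\ref{prop-bound} and~\ref{prop-five} give $p=5$, $\Delta=0$ and $K_S\equiv0$.
  Let $P:=\sigma(E_1\cup E_2)$.
  Eliminating $M$ from \eqref{eq-QR} yields $5K_Y+2E_1+E_2\sim-4\phi^*H$.
  So $5K_X$ is Cartier and
  \[
    \sigma^*K_X=K_Y+\tfrac25E_1+\tfrac15E_2 .
  \]
  Thus $P$ is the one non-canonical point of $X$.
  For any $\sigma$-exceptional curve $E\ne E_1,E_2$, we have $(2E_1+E_2)\cdot E=-5M\cdot E\le0$ by \eqref{eq-exc}, so $E$ misses $E_1\cup E_2$.
  The fibers of $\sigma$ are connected, hence $\sigma^{-1}(P)=E_1\cup E_2$.
  The fundamental cycle is $E_1+E_2$.
  Over $\ell$, it has square $-3$ and its structure sheaf has $\chi=h^0=1$.
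  By Theorem~\ref{thm-Lipman}, the point $P$ is a rational singularity of multiplicity $3$.
\end{proof}

\section{Generalization to log canonical pairs}
\begin{proof}[Proof of Theorem~\ref{thm-pair}]
  By \S\ref{ss-fields}, the surface $S$ is geometrically irreducible.
  Suppose that it is geometrically non-reduced.
  Let $\tau\colon\widetilde S\to S$ be the minimal resolution, and write $K_{\widetilde S}+\widetilde\Delta=\tau^*(K_S+\Delta)$ with $\tau_*\widetilde\Delta=\Delta$.
  The coefficients of $\widetilde\Delta$ are non-negative by the negativity lemma, and at most $1$ because $(S,\Delta)$ is log canonical.
  So $(\widetilde S,\widetilde\Delta)$ satisfies $(*)$, and $\widetilde S$ is geometrically non-reduced.
  Theorem~\ref{thm-main} gives $p=5$, $\widetilde\Delta=0$, $K_{\widetilde S}\equiv0$ and the description of $X$.
  It follows that $\Delta=0$ and $K_{\widetilde S}=\tau^*K_S$.
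  Hence $S$ has canonical singularities and $K_S\equiv0$.
\end{proof}

\section{An example in characteristic \texorpdfstring{$5$}{5}}\label{sec-example}
\begin{proof}[Proof of Theorem~\ref{thm-example}]
  Let $k=\mathbb F_5(s_1,s_2)$ and $\kappa:=k(s_1^{1/5})$.
  Consider the quintic
  \[
    V:=\{F=0\}\subset\mathbb P^3_k,\qquad F:=z^5+2s_1x^5+s_1^2w^5+s_2y^5 .
  \]
  Over $\overline k$ it is a plane of multiplicity $5$.
  We have $H^0(V,\mathcal O_V)=k$ and $K_V\sim\Gamma_0:=V\cap\{y=0\}$.
  We show that $V$ is birational to a regular projective surface $S$ with $K_S\sim0$, which proves the theorem.

  \smallskip
  \emph{Step 1: The singular point.}
  At a non-regular point of $V$, both $\partial F/\partial s_1=2(x^5+s_1w^5)$ and $\partial F/\partial s_2=y^5$ vanish.
  Together with $F=0$, this forces $w\ne0$.
  Set $w=1$, $a:=x^5+s_1$ and $b:=z-x^2$. Then
  \[
    F=a^2+b^5+s_2y^5 .
  \]
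  So the only non-regular point is $o:=\{a=b=y=0\}$, and $V$ is a normal surface.
  The residue field of $o$ is $\kappa$, and $a,b,y$ are regular parameters of $\mathbb P^3_k$ there.
  The derivation $\partial/\partial s_1$ also shows that the plane curve $\Gamma_0$ is regular away from $o$.

  \smallskip
  \emph{Step 2: Resolution.}
  Blow up $o$ in $\mathbb P^3_k$.
  The strict transform of $V$ meets the exceptional plane in the line corresponding to $a=0$, and has multiplicity $2$ along it.
  Blow up this line, and let $\mu\colon V_1\to V$ be the resulting strict transform.
  A neighborhood of $\mu^{-1}(o)$ is covered by two charts:
  \[
    \begin{array}{lll}
      \text{(I)} & a=\alpha y^2,\ \ b=\beta y, & \quad\alpha^2+y(\beta^5+s_2)=0;\\[2pt]
      \text{(II)} & a=\xi b^2,\ \ y=\eta b, & \quad\xi^2+b(1+s_2\eta^5)=0.
    \end{array}
  \]
  Hence $V_1$ is regular except at the point $\alpha=y=\beta^5+s_2=0$ of chart (I).
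  Since $s_2\notin\kappa^5$, these three functions are regular parameters of the ambient threefold.
  So this point is an ordinary double point, and blowing it up gives a crepant resolution $V_2\to V_1$.

  By adjunction, blowing up a regular center of codimension $j$ along which the surface has multiplicity $2$ adds $j-3$ times the exceptional divisor to the canonical class.
  Thus $K_{V_1}=\mu^*K_V-G$, where $G$ is the exceptional Cartier divisor given by $y=0$ in (I) and by $b=0$ in (II).
  Therefore $K_{V_1}\sim\Gamma:=\mu^*\Gamma_0-G$.
  The divisor $\Gamma$ misses chart (I), and in chart (II) it is the regular curve $\eta=\xi^2+b=0$.
  So $\Gamma$ is the normalization of $\Gamma_0$, and viewing it on $V_2$ we have $K_{V_2}\sim\Gamma$.

  \smallskip
  \emph{Step 3: Contraction.}
  The curve $\Gamma$ is irreducible, because $\Gamma_0$ is geometrically a multiple line.
  On $\Gamma$ we have $b=-\xi^2$ and $a=\xi^5$, so $z=x^2-\xi^2$ and $(\xi-x)^5=s_1$.
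  Hence $K(\Gamma)=k(x,\xi)=\kappa(x)$, that is, $\Gamma\cong\mathbb P^1_\kappa$.
  Adjunction gives $-2=(K_{V_2}+\Gamma)\cdot_\kappa\Gamma=2\,\Gamma\cdot_\kappa\Gamma$.
  By Theorem~\ref{thm-Lipman}, contracting $\Gamma$ produces a regular projective surface $S$, and $K_S\sim0$.
\end{proof}

\begin{remark}\label{rem-example}
  In \cite[\S6.1]{WZ} the example is the quotient of a singular toric surface by the derivation $\partial_{c_1}+t\,\partial_{c_2}+w\,\partial_t$ of $k(c_1,c_2)(t,w)$, where $c_i^5=s_i$.
  We found the quintic by computing the kernel of this derivation.
  It is generated over $k$ by $w$, $x=t-c_1w$ and $z=2c_2-2c_1t+c_1^2w$, which satisfy $z^5+2s_1x^5+s_1^2w^5-2s_2=0$.
  Up to rescaling $s_2$, this is the chart $y=1$ of $V$.
\end{remark}

\end{document}
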